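\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\homega}{\widehat{\omega}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[A transference principle for all successive minima]
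{A transference principle for all successive minima in rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the transference principle of Nguyen, Po\"els and Roy to approximation of a point of $\bR^{n+1}$ by $k$ linearly independent integer points, in a form that requires no monotonicity of the auxiliary functions. For $k=1$, it follows that the last of their $n$ monotonicity conditions suffices. We show that this condition cannot be omitted when $n\ge3$. We also prove a converse and a dual principle for linear forms. As an application, we determine for all $n$ and $k$ the spectrum of the ordinary and uniform exponents attached to the $k$-th minimum. The two extreme values of $k$ give the two theorems of Marnat and Moshchevitin.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $n\ge1$ is an integer and $\bxi=(\xi_0,\dots,\xi_n)\in\bR^{n+1}$ always denotes a point with $\bQ$-linearly independent coordinates. For $\ux\in\bR^{n+1}$, put $L_{\bxi}(\ux)=\max_{1\le j\le n}|\xi_0x_j-\xi_jx_0|$. Given $S\subseteq\bZ^{n+1}$ and $1\le k\le n+1$, consider
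\[
 \LL_k(X;S)=\min_E\max_{\ux\in E}L_{\bxi}(\ux),
 \qquad
 \LL_k^*(X;S)=\min_E\max_{\ux\in E}|\ux\cdot\bxi|,
\]
where $E$ runs through the sets of $k$ linearly independent points of $S$ of Euclidean norm at most $X$, and $\min\emptyset=\infty$. We omit $S$ when $S=\bZ^{n+1}$. Thus $\LL_1$ is the usual irrationality measure of $\bxi$. The ordinary and uniform exponents of the $k$-th minimum are
\[
 \lambda_k=\limsup_{X\to\infty}\frac{-\log\LL_k(X)}{\log X},
 \qquad
 \hlambda_k=\liminf_{X\to\infty}\frac{-\log\LL_k(X)}{\log X},
\]
and $\omega_k,\homega_k$ are defined likewise from $\LL_k^*$. Up to a change of variables, these are the exponents studied by Schmidt and Summerer in \cite{SS09,SS13}.

Marnat and Moshchevitin \cite{MM} found all values of the pairs $(\hlambda_1,\lambda_1)$ and $(\homega_1,\omega_1)$, confirming a conjecture of \cite{SS13b}. Another proof is given by Rivard-Cooke and Roy in \cite{RR25}. Nguyen, Po\"els and Roy \cite{NPR} deduced the inequality for the first pair from a statement about general functions.

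To recall it, let $\cD$ (resp.\ $\cI$) be the set of decreasing (resp.\ increasing) bijections of $(0,\infty)$ onto itself. Only their values at large $X$ will matter. For $\phi,\psi\in\cD$, we always write
\[
 \theta=\psi^{-1}\circ\phi\in\cI .
\]
An exponent placed directly on an element of $\cI$, as in $\theta^r$, denotes an iterate.

\begin{theorem}[{\cite[Theorem 1.3]{NPR}}]\label{thm:NPR}
Let $\phi,\psi\in\cD$ satisfy $\psi(X)\le\LL_1(X;S)\le\phi(X)$ for large $X$, and set $\Phi_r(X)=X\phi(X)\phi(\theta(X))\cdots\phi(\theta^r(X))$. Suppose that $\Phi_0$ is non-decreasing and that $\Phi_1,\dots,\Phi_{n-1}$ are monotonic. Then $\Phi_{n-1}$ is bounded below, for large $X$, by a positive constant depending only on $\bxi$.
\end{theorem}

Our main result applies to each $k\le n$ and has no hypothesis of this type. It involves instead a function $\eta$ that one is free to choose, subject to a single inequality. From now on, we put
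\[
 d=n+1-k,\qquad c(\bxi)=\frac{\norm{\bxi}\,|\xi_0|^{n-1}}{3^{n-1}(n+1)!}.
\]

\begin{theorem}\label{thm:main}
Let $1\le k\le n$, let $S\subseteq\bZ^{n+1}$, and let $\phi,\psi\in\cD$ satisfy $\psi(X)\le\LL_k(X;S)\le\phi(X)$ for large $X$. Let $\eta\in\cI$ and $K\ge1$ be such that
\begin{equation}\label{eq:eta}
 X\phi(X)\le K\,\theta(X)\,\phi(\eta^d(X))\quad\text{for large $X$.}
\end{equation}
Then the function
\begin{equation}\label{eq:Phi}
 \Phi(X)=X\,\phi(X)^k\,\phi(\eta(X))\cdots\phi(\eta^{d-1}(X))
\end{equation}
satisfies $\Phi(X)\ge c(\bxi)K^{1-d}$ for arbitrarily large values of $X$.
\end{theorem}

For $k=1$ and $\eta=\theta$, we have $\Phi=\Phi_{n-1}$, and \eqref{eq:eta} reads
\begin{equation}\label{eq:K}
 \Phi_{n-1}(X)\le K\,\Phi_{n-1}(\theta(X)).
\end{equation}
Other choices are possible. If $X\phi(X)/\theta(X)$ tends to $0$, then any $\eta$ of sufficiently slow growth satisfies \eqref{eq:eta}, however irregular $\phi$ and $\psi$ may be. The next theorem singles out a choice of $\eta$ for which the principle has a converse.

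\begin{theorem}\label{thm:converse}
Let $1\le k\le n$ and $\phi,\psi\in\cD$. Suppose that, for large $X$, we have $\psi(X)<\phi(X)$ and the functions $X\phi(X)^{k-1}$ and $X\psi(X)^{k-1}$ increase strictly to infinity. Define $\eta$, for large $X$, by
\begin{equation}\label{eq:canonical}
 \eta(X)\,\phi(\eta(X))^{k-1}=\theta(X)\,\phi(X)^{k-1},
\end{equation}
and suppose that the function $\Phi$ of \eqref{eq:Phi} is monotonic for large $X$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\bxi$, $S$ and $C\ge1$ satisfy $\psi(CX)\le\LL_k(X;S)\le\phi(X/C)$ for large $X$, then $\lim_{X\to\infty}\Phi(X)\ge c(\bxi)\,C^{1-2d}$.
\item If $\lim_{X\to\infty}\Phi(X)>0$ and $X\psi(X)^n$ is bounded as $X\to\infty$, then there are a point $\bxi$ and a constant $C\ge 1$ such that
\[
 C^{-1}\psi(CX)\le\LL_k(X)\le C\phi(X/C)\quad\text{for large $X$.}
\]
\end{enumerate}
\end{theorem}

For $k=C=1$, part (i) is Theorem~\ref{thm:NPR} with no assumption on $\Phi_0,\dots,\Phi_{n-2}$. Indeed, $\eta=\theta$ in that case, and $\psi<\phi$ is forced because $\LL_1(X;S)$ is a right-continuous step function. It also follows that $\Phi_0,\dots,\Phi_{n-2}$ tend to infinity. Hence they are non-decreasing if they are monotonic, which is the other assertion of \cite[Theorem 1.3]{NPR}.

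Suppose that $X^\varepsilon\phi(X)$ and $X^\varepsilon\psi(X)$ eventually decrease for some $\varepsilon>0$. Then the outer factors $C^{\pm1}$ in (ii) can be removed by enlarging $C$. So, when $X\psi(X)^n$ is bounded, the condition $\lim\Phi>0$ is both necessary and sufficient. For $k=1$ and $S=\bZ^{n+1}$, the boundedness of $X\psi(X)^n$ is itself necessary, by Dirichlet's theorem.

One might hope that $\limsup\Phi_{n-1}>0$ holds with no hypothesis at all. This is false. The constant $K$ in \eqref{eq:K} cannot even be replaced by a function tending to infinity.

\begin{theorem}\label{thm:example}
Let $n\ge3$ and $w\in\cI$. There exist $\bxi$ and $\phi,\psi\in\cD$ such that $\Phi_{n-1}(X)$ tends to $0$ while, for large $X$,
\[
 \psi(X)\le\LL_1(X)\le\phi(X)\quad\text{and}\quad
 \Phi_{n-1}(X)\le w(X)\,\Phi_{n-1}(\theta(X)).
\]
\end{theorem}

The method of Theorem~\ref{thm:main} also applies to linear forms.

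\begin{theorem}\label{thm:dual}
Let $1\le k\le n$, let $S\subseteq\bZ^{n+1}$, and let $\phi,\psi\in\cD$ satisfy $\psi(X)\le\LL^*_k(X;S)\le\phi(X)$ for large $X$. Let $\eta\in\cI$ and $K\ge1$ be such that $X\phi(X)\le K\psi(X)\eta^d(X)$ for large $X$. Then
\[
 \limsup_{X\to\infty}\ \phi(X)\,X^k\,\eta(X)\cdots\eta^{d-1}(X)
 \ge\frac{|\xi_0|\,K^{1-d}}{3^{n-1}(n+1)!}.
\]
\end{theorem}

Together, the two principles account for all relations between the two exponents of a given minimum.

\begin{theorem}\label{thm:spectrum}
Let $1\le k\le n+1$. As $\bxi$ varies, the values of
\[
 (u,v)=(1/\hlambda_k,\,1/\lambda_k)=(\omega_{n+2-k},\,\homega_{n+2-k})
\]
are exactly the pairs with $k-1\le v\le u\le\infty$ which satisfy one of the following conditions:
\begin{enumerate}[label=\rm(\Roman*)]
\item $k\le u\le n$ and $\displaystyle\sum_{r=0}^{n-k}\Big(\frac{v-k+1}{u-k+1}\Big)^r\le u-k+1$;
\item $k\ge2$, $v\ge n$ and $\displaystyle v-d\le\sum_{r=0}^{k-2}\Big(\frac{u-d}{v-d}\Big)^r$;
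\item $2\le k\le n$ and $v<n<u$.
\end{enumerate}
Here zeroth powers equal $1$, and the ratio in {\rm(II)} is $\infty$ when $u=\infty$.
\end{theorem}

The cases $k=1$ and $k=n+1$ are the two theorems of \cite{MM}. The case $n=2$ is contained in \cite{R17}. For $n\ge3$ and $2\le k\le n$, we have not found the result in the literature. These exponents differ from the exponents of approximation by rational subspaces, for which the analogous problem appears to have no simple answer \cite{RR25}.

We do not obtain a necessary and sufficient condition for arbitrary $\phi$ and $\psi$. When $\Phi$ is not monotonic, we prove only the necessary conditions of Theorem~\ref{thm:main}.

Section~\ref{sec:notation} introduces minimal families and recalls some parametric geometry of numbers. Section~\ref{sec:det} contains the determinant estimates from which Theorems~\ref{thm:main} and~\ref{thm:dual} are derived in Section~\ref{sec:main}. Theorems~\ref{thm:converse} and~\ref{thm:example} are proved in Sections~\ref{sec:converse} and~\ref{sec:example}, and the application to exponents occupies Section~\ref{sec:spectrum}.

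\section{Minimal families and systems}\label{sec:notation}

\subsection*{Minimal families}
Let $M(X)$ stand for $\LL_k(X;S)$ or $\LL_k^*(X;S)$, and suppose that it tends to $0$. It is a positive, non-increasing, right-continuous step function. Let $X_0<X_1<\cdots$ be its points of discontinuity and put $L_i=M(X_i)$, so that $M=L_i$ on $[X_i,X_{i+1})$. For each $i$, choose a set $E_i$ which realizes the minimum defining $M(X_i)$. The largest norm of a point of $E_i$ is exactly $X_i$, since $M$ jumps there. We call $(E_i)_{i\ge0}$ a sequence of \emph{minimal families}. If $\psi\le M\le\phi$ for large $X$, with $\phi,\psi\in\cD$, then by continuity
\begin{equation}\label{eq:steps}
 \psi(X_i)\le L_i\le\phi(X_{i+1})\quad\text{for large $i$.}
\end{equation}

\subsection*{Systems}
The rest of this section is not needed for Theorems~\ref{thm:main} and~\ref{thm:dual}.

A point is \emph{ordered} if its coordinates are non-decreasing. A \emph{move} raises a block of equal consecutive coordinates of an ordered point together, from one height to another, keeping the other coordinates fixed and the point ordered. A sequence of moves is \emph{admissible} if each move starts at a height no greater than the one at which the previous move ended. Moves of length zero are allowed, since deleting them preserves admissibility.

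Consider an infinite admissible sequence of moves in $[0,\infty)^{n+1}$ along which the first coordinate tends to infinity. Parametrizing the resulting path by the sum $q$ of the coordinates gives a map $\uP(q)=(P_1(q),\dots,P_{n+1}(q))$, which we call a \emph{system}. These are the generalized $(n+1)$-systems of \cite[Definition 4.5]{R16} with $P_1$ unbounded, admissibility being a restatement of condition (G3) there.

Let $\mu_j(q)$ be the $j$-th minimum, with respect to $\bZ^{n+1}$, of the convex body
\[
 \mathcal C(q)=\{\ux\in\bR^{n+1}\,;\ \norm{\ux}\le1,\ |\ux\cdot\bxi|\le e^{-q}\}.
\]
We say that $\uP$ and $\bxi$ are \emph{associated} if $P_j(q)-\log\mu_j(q)$ is bounded for each $j$. We use the following result of Roy \cite{R15}, in the form given by \cite[Theorem 4.2 and Corollary 4.7]{R16}. See \cite[\S2]{RR20} for the linear independence of the coordinates.

\begin{theorem}[Roy]\label{thm:Roy}
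Each point $\bxi$ with $\bQ$-linearly independent coordinates is associated with a system, and each system is associated with such a point.
\end{theorem}

The next lemma is the standard dictionary between the two settings.

\begin{lemma}\label{lem:dict}
Let $\uP$ be associated with $\bxi$, and let $1\le k\le n+1$. Put $P=P_{d+1}(q)$ and $x=q-P$. There is $C>1$ such that, for large $q$,
\begin{align}
 \LL_k(Ce^{x})&\le Ce^{-P}, & \LL_k(e^{x}/C)&>e^{-P}/C,\label{eq:dict}\\
 \LL^*_{d+1}(Ce^{P})&\le Ce^{-x}, & \LL^*_{d+1}(e^{P}/C)&>e^{-x}/C.\label{eq:dict*}
\end{align}
Moreover, $1/\hlambda_k=\omega_{d+1}=\limsup x/P$ and $1/\lambda_k=\homega_{d+1}=\liminf x/P$.
\end{lemma}

\begin{proof}
The inequalities \eqref{eq:dict*} express that $\mu_{d+1}(q)\asymp e^P$. The polar of $\mathcal C(q)$ is comparable, uniformly for $q\ge0$, to the body defined by $\norm{\ux}\le e^q$ and $L_{\bxi}(\ux)\le1$. By Mahler's duality theorem \cite[Chapter VIII]{Ca}, the $k$-th minimum of the latter is $\asymp1/\mu_{n+2-k}(q)\asymp e^{-P}$. This gives \eqref{eq:dict}. The last assertion follows because $P$ and $x$ are continuous, non-decreasing and unbounded functions of $q$.
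\end{proof}

We also need the following property, which goes back to \cite{SS09}:
\begin{equation}\label{eq:meet}
 \text{for each $j\le n$, we have $P_j(q)=P_{j+1}(q)$ for arbitrarily large $q$.}
\end{equation}
Otherwise, from some point on, a move of a block with indices at most $j$ could only be followed by another such move. Then $P_1$ or $P_{n+1}$ would be eventually constant, which is impossible.

\begin{lemma}\label{lem:moves}
Let $\ua,\ua'\in\bR^m$ be ordered points with $a_m\le a'_m$ and $a_{r+1}\le a'_r$ for $1\le r<m$. Then $\ua$ can be joined to $\ua'$ by an admissible sequence of moves that
\begin{enumerate}[label=\rm(\alph*)]
\item starts at height $a_m$ and ends at height $a'_m$,
\end{enumerate}
and also by one that
\begin{enumerate}[label=\rm(\alph*),start=2]
\item starts at height $a_1$ and ends at height $a'_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), raise the $r$-th coordinate to $a'_{r-1}$ for $r=m,\dots,2$, and then raise the $r$-th coordinate to $a'_r$ for $r=1,\dots,m$. For (b), raise the $r$-th coordinate to $a_{r+1}$ for $r=1,\dots,m-1$, and then raise the $r$-th coordinate to $a'_r$ for $r=m,\dots,1$.
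\end{proof}

This yields two constructions, modeled on the regular systems of \cite{SS13b} and their variants in \cite{MM}. Let $1\le m\le n$ and let $0<l_0<l_1<\cdots$ be an unbounded sequence.

\smallskip
\noindent\textbf{Construction A.} Let $\ua^{(i)}\in(0,l_i]^m$ be ordered points with $a^{(i)}_{r+1}\le a^{(i+1)}_r$ for $r<m$ and $a^{(i+1)}_m=l_i$. Go from $(\ua^{(i)},l_i,\dots,l_i)$ to $(\ua^{(i+1)},l_i,\dots,l_i)$ by Lemma~\ref{lem:moves}(a). Then raise the last $n+1-m$ coordinates together to $l_{i+1}$. Doing so for each $i$ produces a system, because $a_1^{(i+m)}\ge l_i$.

\smallskip
\noindent\textbf{Construction B.} Let $\ub^{(i)}\in\bR^m$ be ordered points with $b^{(i)}_{r+1}\le b^{(i+1)}_r$ for $r<m$ and $b^{(i)}_1=l_i$. Go from $(l_i,\dots,l_i,\ub^{(i)})$ to $(l_i,\dots,l_i,\ub^{(i+1)})$ by Lemma~\ref{lem:moves}(b). Then raise the first $n+1-m$ coordinates together to $l_{i+1}$. Again, this produces a system.

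\section{Families of determinant estimates}\label{sec:det}

Fix a basis $(p,\pi_1,\dots,\pi_n)$ of the space of linear forms on $\bR^{n+1}$, and write $|\pi(\ux)|=\max_j|\pi_j(\ux)|$. Let $W$ be a subspace defined over $\bQ$ on which $p$ is not identically zero. Choose $\dim W-1$ of the forms $\pi_j$ which, together with $p$, give coordinates on $W$. Determinants in $W$ are taken in these coordinates. We denote by $\delta(W)>0$ the absolute value of the determinant of a basis of $W\cap\bZ^{n+1}$. It is a lower bound for the absolute value of the determinant of any basis of $W$ made of integer points.

Throughout this section, $E_0,\dots,E_m$ are sets of $k$ linearly independent integer points. We assume that their union spans $W$ and that $\dim W=k+e$ with $1\le e\le d$. We are also given real numbers $0<U_0\le\dots\le U_m$ and $V_0\ge\dots\ge V_m>0$ such that
\begin{equation}\label{eq:UV}
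 U_i/2\le\max_{\ux\in E_i}|p(\ux)|\le U_i,
 \qquad
 \max_{\ux\in E_i}|\pi(\ux)|\le V_i
 \qquad(0\le i\le m).
\end{equation}

\begin{lemma}\label{lem:det}
There are indices $0\le i_1\le\dots\le i_e<m$ such that, for every $r=1,\dots,e$,
\begin{equation}\label{eq:det}
 \delta(W)\le(n+1)!\;U_{i_r+1}V_{i_r}^k\,\prod_{s<r}V_{i_s}\,\prod_{s>r}\frac{3V_{i_s}U_{i_s+1}}{U_{i_s}}.
\end{equation}
\end{lemma}

The idea of following the indices at which the span grows is due to Nguyen \cite{Ng}. For $k=r=1$, the estimate \eqref{eq:det} is essentially \cite[Theorem 3.1]{NPR}. What matters here is that one set of indices serves for all $r$.

\begin{proof}
List the points of $E_1$, then those of $E_2$, and so on. Keep each point which is not in the span of $E_0$ and of the points listed before it. This gives $\uy_1,\dots,\uy_e$ with $\uy_s\in E_{i_s+1}$ and $0\le i_1\le\dots\le i_e<m$. Let $W_s$ be the span of $E_0\cup\{\uy_1,\dots,\uy_s\}$. Then $\dim W_s=k+s$ and $E_{i_s}\subseteq W_{s-1}$.

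Fix $r$. For each $s\le r$, the set
\[
 B_s=E_{i_s}\cup\{\uy_s,\dots,\uy_r\}
\]
consists of $k+r-s+1$ linearly independent points of $W_r$. Each of them lies in some $E_i$ with $i_s\le i\le i_r+1$, so it satisfies $|p|\le U_{i_r+1}$ and $|\pi|\le V_{i_s}$. By the exchange lemma, we can extend $B_r$ to a basis $B$ of $W_r$ by adding one point from each of $B_{r-1},\dots,B_1$ in turn. Then $B\cup\{\uy_{r+1},\dots,\uy_e\}$ is a basis of $W$ made of integer points.

For each $s>r$, choose $\uz_s\in E_{i_s}$ with $|p(\uz_s)|\ge U_{i_s}/2$, and replace $\uy_s$ by
\[
 \uy_s'=\uy_s-\frac{p(\uy_s)}{p(\uz_s)}\,\uz_s .
\]
Since $\uz_s\in W_{s-1}$, the determinant of the basis is unchanged. Moreover,
\[
 p(\uy'_s)=0,\qquad
 |\pi(\uy'_s)|\le V_{i_s+1}+\frac{2U_{i_s+1}}{U_{i_s}}V_{i_s}\le\frac{3V_{i_s}U_{i_s+1}}{U_{i_s}} .
\]
In each non-zero term of the expansion of the determinant, the form $p$ is therefore evaluated at a point of $B$. Our bounds for $|\pi|$ on $B$ are $V_{i_r}$, taken $k+1$ times, and $V_{i_{r-1}},\dots,V_{i_1}$. The smallest of these is $V_{i_r}$. So the other points of $B$ contribute at most $V_{i_r}^k\prod_{s<r}V_{i_s}$ to the term. As there are at most $(n+1)!$ terms, \eqref{eq:det} follows.
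\end{proof}

A suitable choice of $r$ now takes the place of the monotonicity hypotheses of \cite{NPR}.

\begin{proposition}\label{prop:key}
Let $\tau\in\cI$ and $K\ge1$ satisfy $V_iU_{i+1}/U_i\le K\tau^d(V_i)$ for $0\le i<m$. Then there are an index $i<m$ and a set $J\subseteq\{1,\dots,d-1\}$ of cardinality $e-1$ such that
\[
 \delta(W)\le(n+1)!\,(3K)^{d-1}\,U_{i+1}V_i^k\prod_{j\in J}\tau^j(V_i).
\]
\end{proposition}

\begin{proof}
Take $i_1,\dots,i_e$ from Lemma~\ref{lem:det}. Choose $r$ for which $\tau^r(V_{i_r})$ is largest, and put $i=i_r$. Since $\tau$ is an increasing bijection, we have $V_{i_s}\le\tau^{r-s}(V_i)$ for every $s$. We use this directly when $s<r$. When $s>r$, it gives
\[
 V_{i_s}U_{i_s+1}/U_{i_s}\le K\tau^d(V_{i_s})\le K\tau^{d+r-s}(V_i).
\]
Substituting into \eqref{eq:det}, we obtain the result with
\[
 J=\{1,\dots,r-1\}\cup\{d+r-e,\dots,d-1\}.
\]
This union is disjoint because $e\le d$.
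\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dual}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p(\ux)=\ux\cdot\bxi/\norm{\bxi}$ and $\pi_j(\ux)=\xi_0x_j-\xi_jx_0$. Then $|\pi|=L_{\bxi}$ and $\delta(\bR^{n+1})=\norm{\bxi}\,|\xi_0|^{n-1}$. Let $(E_i)$ be a sequence of minimal families for $\LL_k(X;S)$, and let $\ux_i\in E_i$ have norm $X_i$.

Since $L_i\to0$, the line $\bR\ux_i$ tends to $\bR\bxi$. This has two consequences. First, \eqref{eq:UV} holds for large $i$ with $U_i=X_i$ and $V_i=L_i$. Second, for each $i_0$, the span of the sets $E_i$ with $i\ge i_0$ contains $\bxi$. Being defined over $\bQ$, this span is $\bR^{n+1}$.

Put $Z_i=\phi^{-1}(L_i)$ and $\tau=\phi\circ\eta\circ\phi^{-1}\in\cI$. For large $i$, \eqref{eq:steps} gives $X_{i+1}\le Z_i$ and $X_i\ge\theta(Z_i)$. Hence, by \eqref{eq:eta},
\[
 \frac{L_iX_{i+1}}{X_i}\le\frac{Z_i\phi(Z_i)}{\theta(Z_i)}\le K\phi(\eta^d(Z_i))=K\tau^d(L_i).
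\]
Let $i_0$ be large, and choose $m$ so that $E_{i_0},\dots,E_m$ span $\bR^{n+1}$. Proposition~\ref{prop:key} applies to these sets with $e=d$, so $J=\{1,\dots,d-1\}$. It provides $i\ge i_0$ with
\[
 c(\bxi)K^{1-d}\le X_{i+1}L_i^k\,\tau(L_i)\cdots\tau^{d-1}(L_i)\le\Phi(Z_i).
\]
As $i_0$ is arbitrary and $Z_i\to\infty$, the proof is complete.
\end{proof}

For linear forms, we read the minimal families backwards. A similar reversal underlies the treatment of duality in \cite{RR25}.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Take $p(\ux)=\ux\cdot\bxi$ and $\pi_j(\ux)=x_j$, so that $\delta(\bR^{n+1})=|\xi_0|$. Let $(E_i)$ be a sequence of minimal families for $\LL_k^*(X;S)$. For large $i_0$, the span $W$ of the sets $E_i$ with $i\ge i_0$ does not depend on $i_0$. The form $p$ does not vanish identically on $W$. Write $\dim W=k+e$.

If $e=0$, then $\delta(W)\le k!\,L_iX_i^{k-1}\le k!\,\phi(X_i)X_i^{k-1}$ for large $i$, so the limit superior in the theorem is infinite.

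Suppose that $e\ge1$. For large $i$, \eqref{eq:steps} gives
\[
 X_iL_{i-1}/L_i\le X_i\phi(X_i)/\psi(X_i)\le K\eta^d(X_i).
\]
Let $i_0$ be large, and choose $m$ so that $E_{i_0},\dots,E_m$ span $W$. Apply Proposition~\ref{prop:key} to $E_m,E_{m-1},\dots,E_{i_0}$ in this order, with $\tau=\eta$, the numbers $L_i$ as the $U$'s and the numbers $X_i$ as the $V$'s. Since $L_{i-1}\le\phi(X_i)$, we find $i>i_0$ and a set $J$ of cardinality $e-1$ with
\[
 \delta(W)\le(n+1)!\,(3K)^{d-1}\phi(X_i)X_i^k\prod_{j\in J}\eta^j(X_i).
\]
If $e=d$, this is the required estimate. If $e<d$, the missing factors $\eta^j(X_i)$ tend to infinity with $i$, and the limit superior is again infinite.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

The right-hand side of \eqref{eq:canonical} equals $\theta(X)\psi(\theta(X))^{k-1}$. So $\eta$ agrees, for large $X$, with an element of $\cI$. Since $\psi<\phi$, we have $\theta(X)<X$ and hence $\eta(X)<X$ for large $X$.

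\begin{proof}[Proof of part {\rm(i)}]
We may assume that $\lim\Phi$ is finite. By \eqref{eq:canonical},
\[
 \frac{\Phi(X)}{\Phi(\eta(X))}=\frac{X\phi(X)}{\theta(X)\phi(\eta^d(X))}.
\]
For large $X$, this ratio is at most $1$ if $\Phi$ is non-increasing. It tends to $1$ if $\Phi$ is non-decreasing. So \eqref{eq:eta} holds for any $K>1$.

Now replace $\phi,\psi,\eta$ by $\phi(X/C)$, $\psi(CX)$, $C\eta(X/C)$. Then $\theta$ becomes $\theta(X/C)/C$, the function $\Phi$ becomes $C\Phi(X/C)$, and \eqref{eq:eta} holds with $C^2K$ in place of $K$. Theorem~\ref{thm:main} gives $C\lim\Phi\ge c(\bxi)(C^2K)^{1-d}$, and we let $K$ tend to $1$.
\end{proof}

Part (ii) rests on the following construction.

\begin{lemma}\label{lem:FG}
Let $1\le k\le n$, and let $F,G$ be continuous functions on a half-line which increase strictly to infinity. For large $l$, put $T(l)=F^{-1}(G(l))$ and $D(l)=F(l)-\sum_{r=0}^{d-1}T^r(l)$, where $T^r$ is the $r$-th iterate. Suppose that, for large $l$,
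\[
 G(l)<\min\{F(l),dl\}\quad\text{and}\quad 0\le D(T(l))\le D(l).
\]
Then there is a system whose component $P=P_{d+1}(q)$ satisfies
\begin{equation}\label{eq:FG}
 G(P)\le q-kP\le F(P).
\end{equation}
If $F(l)\le dl$ for large $l$, each of these two inequalities is an equality for arbitrarily large $q$.
\end{lemma}

\begin{proof}
For large $l$, we have $T(l)<l$. Since $G=F\circ T$, the hypothesis on $D$ gives
\begin{equation}\label{eq:two}
 G(l)\ge\sum_{r=1}^dT^r(l)\quad\text{and}\quad F(l)-G(l)\ge l-T^d(l).
\end{equation}
Starting from a large $l_0$, define $l_{i+1}$ by
\[
 G(l_{i+1})=\min\{F(l_i),dl_i\}.
\]
This sequence is strictly increasing. It is unbounded, since a finite limit $l$ would satisfy $G(l)=\min\{F(l),dl\}$. Note also that $T(l_{i+1})\le l_i$.

We construct ordered points $\ua^{(i)}\in\bR^d$ with coordinate sum $G(l_i)$ and
\[
 T^{d+1-r}(l_i)\le a_r^{(i)}\le l_i\qquad(1\le r\le d).
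\]
By \eqref{eq:two}, a suitable $\ua^{(0)}$ lies on the segment joining $(T^d(l_0),\dots,T(l_0))$ to $(l_0,\dots,l_0)$. Suppose that $\ua^{(i)}$ is known. The coordinate sum of $(a_2^{(i)},\dots,a_d^{(i)},l_i)$ is at most $dl_i$. By \eqref{eq:two}, it is also at most
\[
 G(l_i)+l_i-T^d(l_i)\le F(l_i).
\]
So the segment joining this point to $(l_i,\dots,l_i)$ contains a point $\ua^{(i+1)}$ with sum $G(l_{i+1})$. It satisfies $a_d^{(i+1)}=l_i\ge T(l_{i+1})$ and, for $r<d$,
\[
 a_r^{(i+1)}\ge a_{r+1}^{(i)}\ge T^{d-r}(l_i)\ge T^{d+1-r}(l_{i+1}).
\]
This completes the recursion.

Apply Construction A to these points, with $m=d$. Then $q-kP=P_1+\dots+P_d$. While $P=l_i$, this sum increases from $G(l_i)$ to $G(l_{i+1})\le F(l_i)$. It then stays equal to $G(l_{i+1})$ while $P$ increases to $l_{i+1}$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Put
\[
 F(l)=\log\phi^{-1}(e^{-l})-(k-1)l,\qquad G(l)=\log\psi^{-1}(e^{-l})-(k-1)l.
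\]
For large $l$, these functions increase strictly to infinity and satisfy $G<F$. As $X\psi(X)^n$ is bounded, $G(l)-dl$ is bounded above. If $l=-\log\phi(X)$, then $T(l)=-\log\phi(\eta(X))<l$ and $D(l)=\log\Phi(X)$. So $D$ is eventually monotonic, with limit different from $-\infty$.

If this limit is finite, replace $F$ by $\sum_{r=0}^{d-1}T^r$ and $G$ by $\sum_{r=1}^{d}T^r$, which makes $D=0$. If it is $+\infty$, subtract the same large constant from $F$ and $G$. In both cases, $T$ is unchanged, $F$ and $G$ change by bounded amounts, and Lemma~\ref{lem:FG} applies.

By \eqref{eq:FG}, the resulting system satisfies
\[
 \psi(C_1e^{x})\le e^{-P}\le\phi(e^{x}/C_1),\qquad\text{where } x=q-P,
\]
for some $C_1\ge1$ and all large $q$. Let $\bxi$ be associated with it. Since $x$ takes all large values, \eqref{eq:dict} yields the conclusion.
\end{proof}

\begin{remark}
Theorem~\ref{thm:dual} is also sharp up to constants, for every $\eta\in\cI$ with $\eta(X)>X$. Put
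\[
 \phi(X)=\frac1{X^k\eta(X)\cdots\eta^{d-1}(X)},\qquad\psi(X)=\frac{X\phi(X)}{\eta^d(X)}.
\]
Apply Construction B with $m=d$, $l_i=\log\eta^i(2)$ and $\ub^{(i)}=(l_i,\dots,l_{i+d-1})$. The component $P=P_k(q)$ satisfies $\psi(e^P)\le e^{P-q}\le\phi(e^P)$. By \eqref{eq:dict*}, an associated point has $C^{-1}\psi(CX)\le\LL_k^*(X)\le C\phi(X/C)$ for some $C$ and all large $X$.
\end{remark}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We build a system with long stages during which the two highest components rise together. Such stages correspond to long runs of best approximations in a plane, the device used in Moshchevitin's counterexample to a conjecture of Lagarias \cite{Mo}.

Choose positive numbers $t_m\ge m$ $(m\ge0)$ whose gaps $t_{m+1}-t_m$ are positive, non-decreasing, unbounded and $o(\log w(m))$. Put
\[
 l_m=(t_{m-1}+t_m)/2,\qquad h_m=t_{m-n+1}+\dots+t_{m-1}.
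\]
For each $m\ge n$, use Lemma~\ref{lem:moves}(a) to go from
\[
 (t_{m-n},\dots,t_{m-1},l_m)\quad\text{to}\quad(t_{m-n+1},\dots,t_{m-1},l_m,l_m).
\]
Then raise the last two coordinates together to $t_m$, and finally raise the last one to $l_{m+1}$. These cycles form a system. Write $P=P_{n+1}(q)$ and $x=q-P$. We have $x-P\le h_m$ as long as $P<l_{m+1}$, with equality while the last two coordinates rise from $l_m$ to $t_m$.

Let $\bxi$ be an associated point. Let $C=e^\kappa$ be as in Lemma~\ref{lem:dict} for $k=1$. Define $X_i$ and $L_i$ from $\LL_1$ as in Section~\ref{sec:notation}, and put $y_i=-\log L_i$.

For large $m$ and $l_m\le y\le t_m-2\kappa$, apply the first inequality of \eqref{eq:dict} at $(P,x)=(y,h_m+y)$ and the second at $(P,x)=(y+2\kappa,h_m+y+2\kappa)$. This gives
\[
 y-\kappa\le-\log\LL_1(e^{h_m+y+\kappa})<y+3\kappa .
\]
Hence, for large $m$, the interval $[t_m-4n\kappa,\,t_m)$ contains at least $n$ of the numbers $y_i$.

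Let $i$ be large, and define $m$ by $t_{m-1}\le y_i<t_m$. By the above,
\[
 y_{i-r}\ge t_{m-1}-4n\kappa\qquad(1\le r\le n-1).
\]
Choose $q$ with $P=y_i+2\kappa$, so that $P<l_{m+1}$. Then $\LL_1(Ce^x)<L_i$ by \eqref{eq:dict}, and therefore $\log X_{i+1}\le x+\kappa\le h_m+y_i+3\kappa$. Since $n\ge3$, we obtain
\begin{equation}\label{eq:zero}
\begin{aligned}
 \log(X_{i+1}L_iL_{i-1}\cdots L_{i-n+1})
 &\le h_m-(n-1)t_{m-1}+O(1)\\
 &\le t_{m-2}-t_{m-1}+O(1),
\end{aligned}
\end{equation}
which tends to $-\infty$.

Define $\phi,\psi\in\cD$, for large $X$, by setting $\phi(X_{i+1})=\psi(X_i)=L_i$ and requiring $\log\phi$ and $\log\psi$ to be affine in $\log X$ on each $[X_i,X_{i+1}]$. Then $\psi\le\LL_1\le\phi$. The map $\theta$ sends $[X_i,X_{i+1}]$ onto $[X_{i-1},X_i]$, affinely in the logarithms. So $\log\Phi_{n-1}$ is affine in $\log X$ on each of these intervals. Its value at $X_{i+1}$ is the left-hand side of \eqref{eq:zero}. Thus $\Phi_{n-1}$ tends to $0$.

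On the other hand, $\theta(X)\le X$ implies that $\Phi_{n-1}(X)\ge X\LL_1(X)^n$. Write a large $X$ as $e^x/C$, for some $q$ in the $m$-th cycle. All coordinates of $\uP(q)$ lie in $[t_{m-n},t_{m+1}]$. So $X\ge m$ and, by \eqref{eq:dict},
\[
 \log\Phi_{n-1}(X)\ge x-nP-O(1)\ge-n(t_{m+1}-t_{m-n})-O(1)\ge-\log w(X).
\]
For large $X$, we conclude that
\[
 \Phi_{n-1}(X)\le1\le w(\theta(X))\,\Phi_{n-1}(\theta(X))\le w(X)\,\Phi_{n-1}(\theta(X)).
\]
This proves Theorem~\ref{thm:example}.\qed

\section{Application to the spectra of exponents}\label{sec:spectrum}

We now prove Theorem~\ref{thm:spectrum}. By Theorem~\ref{thm:Roy} and Lemma~\ref{lem:dict}, the pairs $(u,v)$ are the pairs $(\limsup R,\liminf R)$, where
\[
 R(q)=\frac{q-P_{d+1}(q)}{P_{d+1}(q)}
\]
and $\uP$ runs through all systems.

\subsection*{The conditions are necessary}
Since $q\ge kP_{d+1}(q)$, we have $v\ge k-1$. In particular, $v\ge n$ when $k=n+1$. When $k=1$, we have $R\le n$, so $u\le n$. By \eqref{eq:meet} with $j=d$, we have $u\ge k$ whenever $k\le n$. By \eqref{eq:meet} with $j=n$, we have $v\le n$ when $k=2$. It therefore suffices to prove the inequality in (I) when $k\le u\le n$, and the inequality in (II) when $k\ge2$ and $v\ge n$.

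If $v=k-1$, the inequality in (I) reduces to $u\ge k$. Otherwise, take $k-1<v'<v$ and $u'>u$. Apply Theorem~\ref{thm:converse}(i) with $\phi(X)=X^{-1/u'}$, $\psi(X)=X^{-1/v'}$ and $C=1$. Here $\eta(X)=X^s$ with $s=(v'-k+1)/(u'-k+1)$, and $\Phi$ is a power of $X$. Its exponent must be non-negative, that is,
\[
 k-1+\sum_{r=0}^{d-1}s^r\le u'.
\]
Letting $(u',v')$ tend to $(u,v)$ gives (I).

The inequality in (II) is clear if $v=n$. If $v>n$, then $k\ge3$, and it is clear when $u=\infty$. So suppose that $n<v'<v\le u<u'<\infty$, and define $\rho>1$ by $\rho^{k-1}=1+u'-v'$. Apply Theorem~\ref{thm:dual} to $\LL^*_{d+1}$ with $\phi(X)=X^{-v'}$, $\psi(X)=X^{-u'}$, $\eta(X)=X^\rho$ and $K=1$. We get
\[
 v'-d\le\sum_{r=0}^{k-2}\rho^r=\frac{u'-v'}{\rho-1}.
\]
Comparing the two ends gives $\rho\le(u'-d)/(v'-d)$. Substituting this bound into the sum and letting $(u',v')$ tend to $(u,v)$ gives (II).

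\subsection*{The conditions are sufficient}
If $u=v<\infty$, the conditions force $u=v=n$. This pair comes from the system whose components are all equal. We exclude it from now on.

\smallskip
\emph{Case} (I). Put $a=u-k+1\in[1,d]$ and $s=(v-k+1)/a\in[0,1)$.

If $s>0$, apply Lemma~\ref{lem:FG} with $F(l)=al$ and $G(l)=sal$. Here $T(l)=sl$, and $D(l)$ is a non-negative multiple of $l$ by (I). The resulting system has $v\le R\le u$, and both bounds are attained for arbitrarily large $q$.

If $s=0$, use Construction A with $m=d$, $l_i=(i+1)!$ and
\[
 \ua^{(i+1)}=(g_i,\dots,g_i,l_i),\qquad g_i=\max\Big\{i!,\ \frac{a-1}{d-1}\,l_i\Big\},
\]
starting from $\ua^{(0)}=(1,\dots,1)$. When $d=1$, we have $a=1$ and we simply take $\ua^{(i+1)}=(l_i)$. The coordinate sum of $\ua^{(i+1)}$ is $(a+o(1))l_i=o(l_{i+1})$. Hence $\limsup R=u$ and $\liminf R=k-1=v$.

\smallskip
\emph{Case} (II). We use Construction B with $m=k-1$. Let $\sigma_i$ be the coordinate sum of $\ub^{(i)}$. In the $i$-th cycle, $R$ increases from $d+\sigma_i/l_i$ to $d+\sigma_{i+1}/l_i$, and then decreases to $d+\sigma_{i+1}/l_{i+1}$.

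If $u<\infty$, put $t=(u-d)/(v-d)>1$. By (II), we have $m\le v-d\le\sum_{r=1}^mt^{r-1}$. So there is $g\ge1$ for which the numbers $g_r=\min\{t^{r-1},g\}$ $(1\le r\le m)$ have sum $v-d$. Since $g_1=1$ and $g_{r+1}\le tg_r$, we may take $l_i=t^i$ and $\ub^{(i)}=t^i(g_1,\dots,g_m)$. Then $R$ oscillates between $v$ and $u$.

If $u=\infty$, choose numbers $g_i\ge1$ with $1+(m-1)g_i\to v-d$. This is possible because $v-d\ge m$, with equality when $m=1$. Take $l_0=1$, $l_{i+1}=(i+2)g_il_i$ and $\ub^{(i)}=l_i(1,g_i,\dots,g_i)$. Then $\liminf R=v$ and $\limsup R=\infty$.

\smallskip
\emph{Case} (III). Let $\rho,\rho'>1$ and start from a point $(l,\dots,l)$, where $R=n$. Raise the last $k$ coordinates together to $\rho l$, and then the first $d$ to the same height. During these moves, $R$ decreases to $k-1+d/\rho$ and returns to $n$. Next, raise the last $k-1$ coordinates together to $\rho'\rho l$, and then the first $d+1$ to the same height. Now $R$ increases to $d+(k-1)\rho'$ and returns to $n$.

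These moves are admissible. Repeat them with parameters $\rho_i,\rho_i'>1$ such that $k-1+d/\rho_i\to v$ and $d+(k-1)\rho'_i\to u$. Since $v<n<u$, the parameters stay away from $1$, so we obtain a system. It has $\liminf R=v$ and $\limsup R=u$. This completes the proof of Theorem~\ref{thm:spectrum}.\qed

\end{document}
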